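\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\FTS}{\mathfrak{F}}
\newcommand{\Fn}{\mathfrak{F}^{2,n}}
\newcommand{\half}{\tfrac12}

\title{Orbits of Reducible Freudenthal Triple Systems\\ from Sylvester's Law of Inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the orbit classification, due to Borsten, Duff, Ferrara, Marrani and Rubens, of the Freudenthal triple systems over the Lorentzian spin factors. The nine canonical forms correspond to the nine real quadratic spaces of dimension one or two. A single change of basis produces all of them, using only Sylvester's law of inertia.
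\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the Freudenthal triple system (FTS) $\Fn$ built on the reducible cubic Jordan algebra $\R\oplus\Gamma_{1,n-1}$. The main theorem of Borsten, Duff, Ferrara, Marrani and Rubens \cite[\S3.4]{BDFMR} brings its non-zero elements to nine canonical forms, three of which carry a scale. The list was applied to black hole charges in \cite{Small}. The proof in \cite{BDFMR} adapts methods of Krutelevich \cite{Kru} and Shukuzawa \cite{Shu}. It classifies the orbits in the Jordan algebra, applies two reduction lemmas, merges surplus representatives rank by rank with products of unipotent automorphisms, and separates the rest by diagonalising quadratic forms in $2n+4$ variables. Our proof of the theorem has none of these steps. An element of $\Fn$ is a pair of vectors in $\R^{2,n}$, and a non-zero pair spans a line or a plane. Up to isometry there are three quadratic forms on a line and six on a plane, and these give the nine canonical forms.

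The ingredients are known. The description by pairs of vectors, with a Gram determinant as quartic form, is standard in supergravity, where the orbits are labelled by invariant constraints on the charges \cite{CFMZ,ADFT}. See \cite{KMM} for a recent account, which quotes the classification from the earlier papers. The complex orbits of $\SO_N\times\GL_m$ on $\mathbb{C}^N\otimes\mathbb{C}^m$ are given by Kaji and Yasukura \cite{KY}, who point out an additional orbit when $N=2m$. Closest to our method is the treatment of the integral problem in signature $(6,22)$ by Banerjee and Sen \cite[\S2 and App.~A]{BS}. They make the two vectors orthogonal and move them in turn into standard hyperbolic planes, using a transitivity theorem for unimodular lattices. Over $\R$ the corresponding tool is Witt's extension theorem, including its degenerate case \cite[Ch.~III]{Artin}, and it too would yield the classification. We avoid such theorems by choosing the hyperbolic planes to fit the vectors. This variant of the textbook completion of a null vector to a hyperbolic plane amounts to factorising a binary quadratic form. The coordinates it produces are exactly the canonical forms of \cite{BDFMR}.

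The statement needs care at $n=2$. In \cite{BDFMR} the automorphism group of $\Fn$ is written $\SL(2,\R)\times\SO(2,n)$, although all of $\SL(2,\R)\times\Or(2,n)$ acts by automorphisms. We determine the orbits of both groups. The list is complete for the larger group when $n\geq2$, and for the smaller group when $n\geq3$. For $\SL(2,\R)\times\SO(2,2)$, taken literally, one further rank 2 form is necessary.

\medskip
Section~\ref{sec:FTS} recalls the definitions and rewrites them in terms of pairs of vectors. The classification is Theorem~\ref{thm:main}, proved in Section~\ref{sec:reps} for $\Fn$ and then extended to other signatures. Two supplements follow, neither of which is used in that proof. Section~\ref{sec:aut} separates the canonical forms under the full automorphism group, and Section~\ref{sec:special} discusses the $STU$ and $ST^2$ models.

\section{Reducible Freudenthal Triple Systems}\label{sec:FTS}

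\subsection{Construction}

We keep the conventions of \cite{BDFMR}. Let $\Gamma=\Gamma_{1,n-1}$ be $\R^n$ with the scalar product $u\cdot v=u_0v_0-\sum_{i=1}^{n-1}u_iv_i$. Write $u^2=u\cdot u$ and $\bar u=(u_0,-u_1,\dots,-u_{n-1})$. For $A=(a;u)$ and $B=(b;v)$ in $\J=\R\oplus\Gamma$, the cubic norm, adjoint and trace form are
\begin{equation}\label{eq:J}
N(A)=a\,u^2,\qquad A^\sharp=(u^2;a\bar u),\qquad \Tr(A,B)=ab+2u\cdot\bar v .
\end{equation}
The symbol $(a;u_0,u_1)$ means that the remaining components of $u$ vanish.

\begin{definition}[The system $\Fn$]
The space $\Fn=\R\oplus\R\oplus\J\oplus\J$ consists of the arrays
$x=\left(\begin{smallmatrix}\alpha&A\\B&\beta\end{smallmatrix}\right)$.
Its symplectic and quartic forms are
\begin{align*}
\{x,x'\}&=\alpha\beta'-\beta\alpha'+\Tr(A,B')-\Tr(B,A'),\\
\Delta(x)&=-\bigl(\alpha\beta-\Tr(A,B)\bigr)^2-4\bigl[\alpha N(A)+\beta N(B)-\Tr(A^\sharp,B^\sharp)\bigr].
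\end{align*}
The linear bijections preserving both forms make up the group $\Aut(\Fn)$.
\end{definition}

Let $\Delta(x,y,z,w)$ be the symmetric four-linear form with $\Delta(x,x,x,x)=\Delta(x)$. Define $T$ and $\Upsilon$ by
\[
\{T(x,y,z),w\}=2\Delta(x,y,z,w),\qquad T(x)=T(x,x,x),\qquad \Upsilon_x(y)=3T(x,x,y)+\{x,y\}x .
\]

\begin{definition}[Rank]
A non-zero element $x$ has rank 1 if $\Upsilon_x=0$; rank 2 if $T(x)=0$ and $\Upsilon_x\neq0$; rank 3 if $\Delta(x)=0$ and $T(x)\neq0$; and rank 4 if $\Delta(x)\neq0$.
\end{definition}

Rank is defined by the two forms alone, so automorphisms preserve it.

\subsection{Pairs of Vectors and the Group Action}

Let $V=\R\oplus\R\oplus\Gamma$ carry the quadratic form
\begin{equation}\label{eq:V}
(s,t,w)^2=w^2-st,
\end{equation}
of signature $(2,n)$. Its scalar product is again written with a dot. We identify $\Fn$ with $V\oplus V$ by sorting the components of $x$ into two vectors:
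\begin{equation}\label{eq:pair}
x=\begin{pmatrix}\alpha&(a;u)\\(b;v)&\beta\end{pmatrix}
\ \longleftrightarrow\ (p,q),\qquad p=(\alpha,a,\bar v),\quad q=(b,\beta,u).
\end{equation}

\begin{lemma}\label{lem:pair}
For $x=(p,q)$ and $x'=(p',q')$,
\[
\{x,x'\}=2(q\cdot p'-p\cdot q'),\qquad \Delta(x)=4\bigl(p^2q^2-(p\cdot q)^2\bigr).
\]
\end{lemma}

\begin{proof}
For the first identity, subtract $2p\cdot q'=2\bar v\cdot u'-\alpha\beta'-ab'$ from $2q\cdot p'=2u\cdot\bar v'-ba'-\beta\alpha'$. For the second, put $\kappa=\alpha\beta-2u\cdot\bar v$. Then $\alpha\beta-\Tr(A,B)=\kappa-ab$ and $2p\cdot q=-(\kappa+ab)$, while
\[
\Tr(A^\sharp,B^\sharp)-\alpha N(A)-\beta N(B)=(v^2-\alpha a)(u^2-\beta b)-ab\kappa=p^2q^2-ab\kappa .
\]
Hence $\Delta(x)=4p^2q^2-4ab\kappa-(\kappa-ab)^2=4p^2q^2-(\kappa+ab)^2$.
\end{proof}

Regard $p$ and $q$ as the rows of a matrix. Let $g\in\GL(2,\R)$ act by left multiplication, and let $h\in\Or(V)=\Or(2,n)$ act on each row. By Lemma~\ref{lem:pair}, $h$ preserves both forms and $g$ multiplies them by $\det g$ and $(\det g)^2$ respectively. Thus the groups
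\[
G=\SL(2,\R)\times\Or(2,n),\qquad G^+=\SL(2,\R)\times\SO(2,n)
\]
act by automorphisms.

\begin{remark}
This is the usual action. For example, the automorphism $\psi(D)$ of \cite[\S3.3]{BDFMR} is the row operation $q\mapsto q+dp$ when $D=(d;0)$. When $D=(0;\bar z)$, it is the isometry $(s,t,w)\mapsto(s,\,t+2w\cdot z+sz^2,\,w+sz)$. We shall not need these maps.
\end{remark}

\subsection{Rank Conditions}

\begin{lemma}\label{lem:rank}
Let $x=(p,q)$ with $p\cdot q=0$. Then
\begin{enumerate}
\item[(a)] $\Delta(x)=0$ if and only if $p^2q^2=0$;
\item[(b)] $T(x)=0$ if and only if the vectors $q^2\,p$ and $p^2\,q$ both vanish;
\item[(c)] $\Upsilon_x=0$ if and only if $p^2=q^2=0$ and $p,q$ are linearly dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from Lemma~\ref{lem:pair}. For $y=(p',q')$, use that lemma to expand
\[
\Delta(x+\lambda y)=\Delta(x)+2\lambda\{T(x),y\}+3\lambda^2\{T(x,x,y),y\}+O(\lambda^3).
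\]
The linear term gives $\{T(x),y\}=4(q^2\,p\cdot p'+p^2\,q\cdot q')$, which proves (b). Adding $\{x,y\}^2$ to the coefficient of $\lambda^2$ gives
\begin{equation}\label{eq:Theta}
\Theta_x(y):=\tfrac14\{\Upsilon_x(y),y\}
=q^2p'^2+p^2q'^2+4\bigl[(p\cdot p')(q\cdot q')-(p\cdot q')(q\cdot p')\bigr].
\end{equation}
The expression $\{\Upsilon_x(y),z\}=6\Delta(x,x,y,z)+\{x,y\}\{x,z\}$ is symmetric in $y$ and $z$. So $\Upsilon_x=0$ if and only if $\Theta_x=0$. Setting $p'=0$ or $q'=0$ shows that this requires $p^2=q^2=0$. The remaining bracket vanishes identically exactly when $p$ and $q$ are dependent.
\end{proof}

\section{Orbits of Reducible Freudenthal Triple Systems}

\subsection{Lines and Planes}

We use Sylvester's law in the following form: a finite-dimensional real quadratic space, possibly degenerate, has an orthogonal basis whose squares lie in $\{0,1,-1\}$, and the list of squares is unique up to order.

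\begin{definition}[Type]
For $x=(p,q)\neq0$, let $W_x\subset V$ be the span of $p$ and $q$. The \emph{type} of $x$ is the unordered list of squares of such a basis of $W_x$.
\end{definition}

There are three types with $\dim W_x=1$ and six with $\dim W_x=2$. The type is $G$-invariant, because $\SL(2,\R)$ does not change $W_x$ and $\Or(2,n)$ moves it isometrically.

\begin{lemma}\label{lem:plane}
Let $U\subset V$ be a subspace containing vectors of both positive and negative square. Suppose that $p\in U$ is not orthogonal to all of $U$. Then $p$ lies in a plane $H\subset U$ with linear coordinates $(s,t)$ in which the quadratic form is $-st$ and $p=(1,-p^2)$.
\end{lemma}

\begin{proof}
Choose $r\in U$ with $p^2r^2<(p\cdot r)^2$: if $p^2\neq0$ take $r^2$ of the opposite sign, and otherwise take $p\cdot r\neq0$. Then $p$ and $r$ span a plane $H$ on which the form has positive discriminant. It therefore factorises as $-st$, with $s,t$ independent linear forms. One factor, say $s$, is non-zero at $p$. Rescale the two factors reciprocally so that $s(p)=1$. Then $t(p)=-p^2$.
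\end{proof}

\subsection{Explicit Orbit Representatives}\label{sec:reps}

\begin{theorem}[cf.\ {\cite[\S3.4]{BDFMR}}]\label{thm:main}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] Each non-zero $x\in\Fn$ is $\SL(2,\R)\times\Or(2,n)$ related to exactly one element
\[
k\begin{pmatrix}1&A\\0&0\end{pmatrix}
\]
of the following table, where $k=1$ in ranks $1,2,3$ and $k>0$ in rank $4$. The row is determined by the type of $x$.
\[
\begin{array}{cccc}
\toprule
\text{Rank}&\text{Form}&A&\text{Type}\\
\midrule
1&x_{1}&(0;0,0)&\langle0\rangle\\
\midrule
2&x_{2a}&(1;0,0)&\langle-1\rangle\\
 &x_{2b}&(-1;0,0)&\langle1\rangle\\
 &x_{2c}&(0;\half,\half)&\langle0,0\rangle\\
\midrule
3&x_{3a}&(0;1,0)&\langle0,1\rangle\\
 &x_{3b}&(0;0,1)&\langle0,-1\rangle\\
\midrule
4&x_{4a}&(-1;1,0)&\langle1,1\rangle\\
 &x_{4b}&(1;0,1)&\langle-1,-1\rangle\\
 &x_{4c}&(-1;0,1)&\langle1,-1\rangle\\
\bottomrule
\end{array}
\]
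\item[(ii)] The orbits of $\SL(2,\R)\times\SO(2,n)$ are the same, with one exception. For $n=2$ the orbit of $x_{2c}$ splits into two. The second is represented by the element $x_{2c}'$ with $k=1$ and $A=(0;\half,-\half)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We choose a basis of $W_x$, and then coordinates on $V$.

\smallskip\noindent\emph{A basis of $W_x$.}
Let $p,q$ be an orthogonal basis of $W_x$ whose squares are listed, in that order, in the last column of the table. If $W_x$ is a line, take the single basis vector $p$ and put $q=0$. Then $x=g(p,q)$ for some $g\in\GL(2,\R)$.

For a line the second column of $g$ is free, and we choose it so that $\det g=1$. For a plane, replacing $p$ by $cp$ divides $\det g$ by $c$. Here $c=-1$ is always allowed, and every $c\neq0$ is allowed when $p^2=0$. So we may assume that $\det g=k^2$ with $k>0$, and that $k=1$ in the first six rows. Since $g/k\in\SL(2,\R)$, the element $x$ is related to $k(p,q)$.

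\smallskip\noindent\emph{Coordinates on $V$.}
As $n\geq2$, the space $V$ contains a positive definite plane and a negative definite plane. The subspace $q^\perp$ has codimension at most one, so it meets both non-trivially. It contains $p$, and $p\notin\R q=(q^\perp)^\perp$. Lemma~\ref{lem:plane} gives a plane $H\subset q^\perp$ with coordinates $(s,t)$ in which $p=(1,-p^2)$. Now $V=H\oplus H^\perp$, where $H^\perp$ contains $q$ and has signature $(1,n-1)$ by Sylvester's law.

If $q=0$, take any coordinates $w$ identifying $H^\perp$ isometrically with $\Gamma$. If $q\neq0$, apply Lemma~\ref{lem:plane} to $q$ in the non-degenerate indefinite space $H^\perp$. This gives a plane $H'$ with coordinates $(s',t')$ in which $q=(1,-q^2)$. Put $w_0=\half(s'-t')$ and $w_1=\half(s'+t')$, so that $-s't'=w_0^2-w_1^2$. Take orthonormal coordinates $w_2,\dots,w_{n-1}$ on the negative definite space $(H\oplus H')^\perp$.

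In the new coordinates $(s,t,w)$ the form on $V$ is again \eqref{eq:V}. So they define an element $h\in\Or(2,n)$, with
\[
hp=(1,-p^2,0),\qquad hq=(0,0,u),\qquad
u=\begin{cases}0&\text{if }q=0,\\[2pt]
\bigl(\frac{1+q^2}{2},\frac{1-q^2}{2},0,\dots,0\bigr)&\text{if }q\neq0.\end{cases}
\]
By \eqref{eq:pair}, $x$ is therefore related to
\[
k\begin{pmatrix}1&(-p^2;u)\\0&0\end{pmatrix},
\]
which is the entry of the table for its type.

\smallskip\noindent\emph{Rank and uniqueness.}
The entry with $A=(a;u)$ is the orthogonal pair $k(1,a,0)$, $k(0,0,u)$, with squares $-k^2a$ and $k^2u^2$. It has the type shown, and by Lemma~\ref{lem:rank} the rank shown. Different rows have different types, and in rank 4 the invariant $|\Delta|=4k^4$ fixes $k$. This proves (i).

\smallskip\noindent\emph{The determinant.}
The reflection $\rho_\mu\colon w_\mu\mapsto-w_\mu$ of $V$ has determinant $-1$ and fixes every canonical form with $u_\mu=0$. Such a form has the same orbit under $G^+$ as under $G$. A suitable $\mu$ exists in all cases except that of $x_{2c}$ with $n=2$.

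In that case the $G$-orbit is the union of the $G^+$-orbits of $x_{2c}$ and $\rho_1x_{2c}=x'_{2c}$. If these coincided, some isometry $f$ of determinant $-1$ would preserve the plane $W=W_{x_{2c}}$. But $W=W^\perp$, so the scalar product identifies $V/W$ with the dual of $W$, and $\det f=\det(f|_W)\det(f|_W)^{-1}=1$. This proves (ii).
\end{proof}

Note that the same proof classifies the orbits of $\FTS^{m,n}$ for all $m,n\geq2$, including the $\mathcal N=4$ series $m=6$. Here $\Gamma$ has signature $(m-1,n-1)$, with $w^2=w_0^2-w_1^2\pm w_2^2\pm\cdots$, and \eqref{eq:J} is unchanged. The only difference is that $H^\perp$ and $(H\oplus H')^\perp$ have signatures $(m-1,n-1)$ and $(m-2,n-2)$. The table is the same, and the exception in (ii) occurs only for $m=n=2$.

\subsection{Equivalence under the Full Automorphism Group}\label{sec:aut}

The proof in \cite{BDFMR} also addresses inequivalence under arbitrary automorphisms, using Shukuzawa's idea \cite{Shu} of attaching a quadratic form to each element. With \eqref{eq:Theta}, this takes only the completion of a square.

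\begin{proposition}\label{prop:aut}
For $n\geq3$, no two canonical forms are $\Aut(\Fn)$ related.
\end{proposition}

\begin{proof}
Let $\iota(x)$ be the number of positive squares of $\Theta_x$ minus the number of negative squares. It is invariant, since $\Theta_{\sigma x}(\sigma y)=\Theta_x(y)$ for every automorphism $\sigma$. It does not depend on $k$, so take $k=1$. The rank and $\Delta$ leave only the sets $\{x_{2a},x_{2b},x_{2c}\}$, $\{x_{3a},x_{3b}\}$ and $\{x_{4a},x_{4b}\}$ to be separated.

For $x_{2a}$ and $x_{2b}$ we have $\Theta_x=p^2q'^2$, so $\iota=p^2(2-n)$. For $x_{2c}$ the substitution $p'\mapsto-p'$ reverses the sign of $\Theta_x$, so $\iota=0$. In the other four cases $q^2=\epsilon=\pm1$, and
\[
\Theta_x=\epsilon\tilde p^{\,2}+p^2q'^2-4(p\cdot q')^2-4\epsilon p^2(q\cdot q')^2,
\qquad \tilde p=p'+2\epsilon\bigl[(q\cdot q')p-(p\cdot q')q\bigr].
\]
For $x_{3a}$ and $x_{3b}$ we have $p^2=0$, so $\iota=\epsilon(2-n)-1$. For $x_{4a}$ and $x_{4b}$ we have $p^2=\epsilon$. The last two terms then turn the two positive squares of $\epsilon q'^2$ along $p$ and $q$ into negative ones, so $\iota=2\epsilon(2-n)-4$. Within each set the values differ when $n\neq2$.
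\end{proof}

\subsection{Special Cases: $n=2$ and $n=1$}\label{sec:special}

\paragraph{Case 1: the $STU$ model.}
For $n=2$ the orbits of $G$ and $G^+$ are given by Theorem~\ref{thm:main}, but Proposition~\ref{prop:aut} does not extend. In signature $(2,2)$ there is a linear bijection $j$ of $V$ with $(jz)^2=-z^2$ for all $z$. By Lemma~\ref{lem:pair}, the map $(p,q)\mapsto(jq,jp)$ is an automorphism. It reverses every sign in the type, and so exchanges the orbits labelled $a$ and $b$ in each of the ranks 2, 3 and 4.

\paragraph{Case 2: the $ST^2$ model.}
For $n=1$ every plane in $V$ meets a positive definite plane non-trivially. Hence the types $\langle0,0\rangle$, $\langle0,-1\rangle$ and $\langle-1,-1\rangle$ do not occur, and the basis of $W_x$ can be ordered so that $q=0$ or $q^2=1$. Then $q^\perp$ still contains vectors of both signs, and Lemma~\ref{lem:plane} gives $H$ as before. Its complement is a positive line, on which we take a unit coordinate equal to $q^2$ at $q$. The canonical forms therefore have $A=(-p^2;q^2)$, that is
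\[
A=(0;0),\qquad(\pm1;0),\qquad(0;1),\qquad(\pm1;1),
\]
in ranks 1, 2, 3 and 4 respectively, with a scale $k>0$ in rank 4. The element $(-1,-1)\in G$ acts trivially and lies outside $G^+$, so the two groups have the same orbits. This recovers the $ST^2$ classification of \cite{BDFMR}.

\end{document}
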